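\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{\textbf{Euclidean Distance Degrees of \\ Multiple Root Loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We count the critical points of the distance from a general binary form of degree $n$ to the forms with arbitrary prescribed root multiplicities. Closed formulas are given for the coefficient norm and for the $L^2$ norm on the circle. The second formula counts lattice points, and it is the maximum over all rotation invariant norms. We prove that it also holds for the Bombieri--Weyl norm, for every partition of $n$, when $n+1$ is prime. In these degrees this gives the number of critical rank $r$ approximations of a binary symmetric tensor for all $r$. The tetrahedron yields exceptions in infinitely many other degrees. We also prove the parity conjecture of Lee and Sturmfels.
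\end{abstract}

\section{Introduction}

Fix a partition $\lambda=(\lambda_1,\ldots,\lambda_d)$ of an integer $n\geq 2$, with $m_j$ parts equal to $j$. The products $\ell_1^{\lambda_1}\cdots\ell_d^{\lambda_d}$ of linear forms in $x,y$ make up the {\em multiple root locus} $\Delta_\lambda$. Hilbert \cite{Hil} found its degree, and Oeding \cite{Oed} found the degree of its dual when that is a hypersurface. Computing the multiple roots of an inexact polynomial $h$ (see \cite{Zeng}) leads to the problem
\begin{equation}\label{eq:min}
\text{minimize}\ \ \langle h-f,h-f\rangle \quad\text{over}\ f\in\Delta_\lambda .
\end{equation}
For general $h$, the number of complex critical points on the smooth part of the affine cone $\Delta_\lambda$ is the {\em Euclidean distance (ED) degree} \cite{DHOST}. It depends on the inner product on $\RR[x,y]_n$. Inner products are always positive definite here, and they are extended bilinearly to $\CC[x,y]_n$. There are three classical choices:
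\begin{itemize}
\item the {\em coefficient product}, for which the monomials $x^iy^{n-i}$ are orthonormal;
\item the {\em $L^2$ product} $\ \frac{1}{2\pi}\int_0^{2\pi}(fg)(\cos\theta,\sin\theta)\,d\theta$;
\item the {\em Bombieri--Weyl product} $\ \frac{1}{n!}\,g(\partial_x,\partial_y)f$, or Frobenius product of symmetric tensors.
\end{itemize}
The last two are {\em invariant}, meaning that rotations of the $(x,y)$-plane preserve them. As in \cite{LS}, the Bombieri--Weyl product defines the {\em special ED degree}, and a general inner product defines the {\em generic ED degree}.

Lee and Sturmfels \cite[Theorem 5.1]{LS} determined both numbers for hooks $\lambda=(a,1^{n-a})$. They tabulated them for $n\leq 7$, and they conjectured that the two always have the same parity. For $\lambda=(2^r,1^{n-2r})$, problem (\ref{eq:min}) is dual to rank $r$ approximation of Hankel matrices. In that case Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} found the generic ED degree, observed in examples that the coefficient product attains it, and computed some special ED degrees. According to the recent account in \cite[\S 1]{KMP}, the special ED degree of $\Delta_\lambda$ was known only for hooks, for $n\leq 7$, and for $\lambda=(2,\ldots,2)$ with $n\leq 10$. General topological formulas for ED degrees appear in \cite{AH, MRW}. To use them one must know how the variety meets the isotropic quadric, and that is the difficulty here.

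Our formulas are sums over subsets $S$ of $[d]=\{1,\ldots,d\}$. We set
\[
c_S\,=\,\frac{|S|!\,(d-|S|)!}{m_1!\,m_2!\cdots m_n!}\,\prod_{i\notin S}(\lambda_i-1),
\qquad
N_S\,=\,\#\Bigl\{v\in\ZZ^S \,:\, |v_i|<\lambda_i,\ \ \Bigl|\sum_{i\in S}v_i\Bigr|\leq\sum_{i\notin S}\lambda_i\Bigr\},
\]
\begin{equation}\label{eq:GE}
G(\lambda)\,=\,\sum_{S\subseteq[d]}c_S\prod_{i\in S}(2\lambda_i-1)
\qquad\text{and}\qquad
E(\lambda)\,=\,\sum_{S\subseteq[d]}c_S\,N_S .
\end{equation}
Thus $G(\lambda)$ counts lattice points in boxes, and $E(\lambda)$ counts those in a central slab of each box.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any partition of $n$.
\begin{enumerate}
\item[(1)] The generic ED degree of $\Delta_\lambda$ is $G(\lambda)$. It is attained by the coefficient product.
\item[(2)] For every invariant inner product, the ED degree of $\Delta_\lambda$ is at most $E(\lambda)$. Equality holds for the $L^2$ product and for a general invariant inner product.
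\item[(3)] The special ED degree of $\Delta_\lambda$ equals $E(\lambda)$ if $n+1$ is prime, and also if $d=2$.
\item[(4)] The parity of the ED degree of $\Delta_\lambda$ is the same for all inner products.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\lambda=(3,2,2)$. We group the subsets $S$ by the parts they select, in the order $\emptyset,\,3,\,2,\,32,\,22,\,322$. Then
\[
E(\lambda)=6+5+12+26+18+27=94,\qquad G(\lambda)=6+5+12+30+18+135=206 .
\]
These are the two ED degrees in \cite[Table 1]{LS}. In fact, the pair $E(\lambda),G(\lambda)$ reproduces the last column of that table in every row. For a hook, $E(\lambda)=(a-1)+(n-a+1)=n$.
\hfill$\diamondsuit$
\end{example}

The table suggests that (3) holds without any hypothesis. This is false. By Theorem~\ref{thm:tetra}, the special ED degree is less than $E(\lambda)$ for $\lambda=(a,a,a,a)$ whenever $3$ divides $n+1$. We do not classify the exceptions. For composite $n+1$ and $d\geq3$, our results on the special ED degree are the upper bound, the parity, and a finite test that is sufficient for equality.

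The paper is arranged as follows. Section 2 writes the ED degree in terms of the multidegrees of a rational map $(\PP^1)^d\dashrightarrow\PP^d$. It also gives all polar classes of $\Delta_\lambda$, and it proves (4). Section 3 derives (1) from a lemma on gaps in the coefficients of a polynomial. For invariant products our map has a large base locus, whose contribution we compute in Section 4. Section 5 treats the special ED degree by reduction modulo $n+1$. Section 6 applies the results to low rank approximation.

Lagauw, Kayser and De Moor \cite{LKD} count critical points in $\mathcal H_2$ model reduction by the Porteous formula, in a way that is close to Section 2. They mention a companion paper on ED degrees of Hankel matrices. We have not seen it, and we claim no priority for (1) and (4) in the case $\lambda=(2^r,1^{n-2r})$.

\section{Critical Points, Polar Classes, and Parity}

Write $V_k=\CC[x,y]_k$ and $X=\PP(V_1)^d=(\PP^1)^d$. A point $(\ell_1,\ldots,\ell_d)$ of $X$ gives three forms
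\[
q=\prod_{i=1}^d\ell_i,\qquad f_-=\prod_{i=1}^d\ell_i^{\lambda_i-1},\qquad f=q\cdot f_- .
\]
The map from $X$ onto the projective variety $\Delta_\lambda$ has degree $m_1!\cdots m_n!$. The tangent space of the cone $\Delta_\lambda$ at a general point $f$ is $f_-V_d$, by \cite[Lemma 2.1]{LS}. We abbreviate
\[
\mu_i=2\lambda_i-1\qquad\text{and}\qquad\mu(A)=\sum_{i\in A}\mu_i\quad\text{for } A\subseteq[d].
\]
Fix an inner product and a form $h\in V_n$. We define two linear functionals on $V_d$:
\begin{equation}\label{eq:stau}
s:\,v\mapsto\langle f,f_-v\rangle\qquad\text{and}\qquad\tau_h:\,v\mapsto\langle h,f_-v\rangle .
\end{equation}
They are sections over $X$ of $V_d^*\otimes\OO(\mu)$ and $V_d^*\otimes L$, where $L=\OO(\lambda_1-1,\ldots,\lambda_d-1)$. Zeros of $s$ are called {\em base points}. At real points we have $s(q)=\langle f,f\rangle>0$, so $s$ defines a rational map $X\dashrightarrow\PP(V_d^*)=\PP^d$.

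For $S\subseteq[d]$ with $|S|=k$, fix general values of the coordinates outside $S$ and a general linear map $\Lambda:V_d^*\to\CC^k$. Let $D_S$ be the number of solutions of $\Lambda s=0$ in $(\PP^1)^S$ that are not base points. By Bertini's Theorem, these solutions are simple, and they lie in any dense open subset of $X$ that was chosen in advance. In particular, $D_\emptyset=1$.

\begin{proposition}\label{prop:ED}
For any inner product, the ED degree of $\Delta_\lambda$ equals $\,\sum_{S\subseteq[d]}c_S\,D_S/|S|!$.
\end{proposition}

\begin{proof}
We use a top Chern class, as Friedland and Ottaviani \cite{FO} did for singular vectors of tensors. The pairs $(f,h)$ with $f$ critical for $h$ form an affine bundle of total dimension $n+1$ over the smooth part of the cone. So, for general $h$, all critical points lie in any prescribed dense open subset. On a suitable such subset, a scalar multiple $cf$ is critical if and only if $\tau_h=cs$.

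At each point of $X$, the map $h\mapsto\tau_h$ is onto $V_d^*$. Since $\dim X<\dim V_d^*$, a general section $\tau_h$ vanishes nowhere. We must therefore count the points where $s\neq0$ and $\tau_h$ is proportional to $s$, and then divide by $m_1!\cdots m_n!$.

Let $\Gamma\subset X\times\PP^d$ be the closure of the graph of $s$, and let $\mathcal Q=V_d^*/\OO(-1)$ be the quotient bundle on $\PP^d$. The sections $\tau_h$ generate the rank $d$ bundle $\mathcal Q\otimes L$ on $\Gamma$. Hence a general one has only simple zeros, and they lie in any prescribed dense open subset. Write $\eta$ for the hyperplane class of $\PP^d$ and $\omega_i$ for the point class of the $i$th factor $\PP^1$. The number of zeros is
\[
\int_\Gamma c_d(\mathcal Q\otimes L)\,=\,\sum_{k=0}^d\int_\Gamma\eta^k\,c_1(L)^{d-k}
\,=\,\sum_{S\subseteq[d]}(d-|S|)!\prod_{i\notin S}(\lambda_i-1)\int_\Gamma\eta^{|S|}\prod_{i\notin S}\omega_i .
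\]
The last integral is $D_S$.
\end{proof}

The same bundles give the multidegree of the conormal variety, which was computed for $n\leq7$ in \cite[Table 1]{LS}. We index the polar classes $\delta_i$ as in that paper.

\begin{proposition}\label{prop:polar}
Let $d<n$. For $k=0,\ldots,d$, the polar classes of $\Delta_\lambda$ are
\[
\delta_{n-d+k}\,=\,\frac{(d+1)!}{(d+1-k)\,m_1!\cdots m_n!}\,\sum_{|T|=k}\ \prod_{i\in T}(\lambda_i-1)\prod_{i\notin T}\lambda_i .
\]
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the kernel of the surjection $V_n^*\otimes\OO_X\to V_d^*\otimes L$. The bundle $\PP(\mathcal N)$ of lines in $\mathcal N$ maps onto the conormal variety with degree $m_1!\cdots m_n!$. The $k$th Segre class of $\mathcal N$ is $\binom{d+1}{k}c_1(L)^k$. Hence $m_1!\cdots m_n!\,\delta_{n-d+k}=\binom{d+1}{k}\int_X c_1(L)^k(\sum_i\lambda_i\omega_i)^{d-k}$. Now expand.
\end{proof}

The cases $k=0$ and $k=d$ are the formulas of Hilbert and Oeding. We next settle the parity conjecture, by a degree argument modulo $2$.

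\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
Replace $X$ with its quotient $\overline X=\prod_j\PP(V_{m_j})$. Its points are tuples $(q_j)$, with $f=\prod q_j^{\,j}$ and $f_-=\prod q_j^{\,j-1}$, and it maps birationally onto $\Delta_\lambda$. The line bundle $L$ and the sections (\ref{eq:stau}) are defined on $\overline X$ over $\RR$. Let $h$ be a general real form. As in the proof of Proposition \ref{prop:ED}, the ED degree is the number of zeros of $\tau_h$ in $(V_d^*/\CC s)\otimes L$ away from the base points, and these zeros are simple. The nonreal ones come in conjugate pairs.

The compact $d$-manifold $\overline X(\RR)$ contains no base points. Thus the number of real zeros is congruent modulo $2$ to the top Stiefel--Whitney number of the real bundle $(\RR[x,y]_d^*/\RR s)\otimes L$ on $\overline X(\RR)$. This bundle varies continuously with the inner product, and the cone of inner products is connected. So that number is constant.
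\end{proof}

\section{Gaps and the Coefficient Norm}

A polynomial with few distinct roots cannot have a long run of vanishing coefficients. This principle is classical, as is its proof by a first order differential equation. We shall also need it in positive characteristic.

\begin{lemma}\label{lem:gap}
Let $K$ be an algebraically closed field, let $r\geq1$, and let $P\in K[z]$ have at most $r$ distinct nonzero roots. If $K$ has characteristic $p>0$, assume that each of them has multiplicity less than $p$. Then $P$ does not have $r$ consecutive zero coefficients lying between two nonzero coefficients.
\end{lemma}

\begin{proof}
Suppose it does. After dividing by a power of $z$, we have $P(0)\neq0$ and $P=A+z^{m+r+1}B$, where $A,B\neq0$ and $\deg A\leq m$. Let $R$ be the product of the distinct linear factors of $P$. Then $\deg R\leq r$, and $R_1=RP'/P$ is a polynomial of degree less than $r$. The polynomial $RA'-R_1A$ has degree less than $m+r$. It is divisible by $z^{m+r}$ because $RP'-R_1P=0$. So it is zero, and $A'/A=P'/P$. Comparing residues, each root of $P$ has the same multiplicity in $A$ as in $P$, modulo the characteristic. By our assumption, $P$ divides $A$. This contradicts $\deg P>\deg A$.
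\end{proof}

The next lemma will turn two short gaps into a long one.

\begin{lemma}\label{lem:gcd}
Let $a,b$ be nonzero binary forms of degree $k$ over a field, whose greatest common divisor $u$ has degree $e$. Then $\,aV_k+bV_k=uV_{2k-e}$.
\end{lemma}

\begin{proof}
The relations $av_1+bv_2=0$ with $v_i\in V_k$ are the multiples of $(b/u,-a/u)$ by $V_e$. So the left side, which is contained in the right side, has dimension $2(k+1)-(e+1)=2k-e+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
If there are no base points, then $D_S=|S|!\prod_{i\in S}\mu_i$ by B\'ezout's Theorem, and Proposition \ref{prop:ED} gives $G(\lambda)$. Since $X$ is projective, having no base points is a Zariski open condition on the inner product. It suffices to verify it for the coefficient product.

Put $g^*(x,y)=g(y,x)$. Then $\langle f,g\rangle$ is the coefficient of $x^ny^n$ in $f^*g$. Suppose that we are at a base point. Let $W=f_-f_-^*$, and let $\varphi(v)$ be the coefficient of $x^ny^n$ in $Wv$, for $v\in V_{2d}$. The equation $s=0$ says that $\varphi(q^*V_d)=0$. Since $\varphi(v^*)=\varphi(v)$, we also have $\varphi(qV_d)=0$. Let $u=\gcd(q,q^*)$ have degree $e$. By Lemma \ref{lem:gcd}, $\varphi(uV_{2d-e})=0$.

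Consider the form $P=uW$. We have shown that the coefficient of $z^i$ in $P(z,1)$ vanishes for $n-2d+e\leq i\leq n$. This interval is centered at half the degree $2n-2d+e$ of $P$. As $P^*=\pm P\neq0$, there are nonzero coefficients on both sides of it. But every linear factor of $P$ divides the least common multiple of $q$ and $q^*$, which has degree $2d-e$. This contradicts Lemma \ref{lem:gap}.
\end{proof}

\section{Invariant Norms and Lattice Points}

Rotations act diagonally in the coordinates $z=x+\sqrt{-1}\,y$ and $w=x-\sqrt{-1}\,y$. The invariant inner products are therefore
\begin{equation}\label{eq:inv}
\Bigl\langle\,\sum_i a_iz^iw^{n-i},\,\sum_i b_iz^iw^{n-i}\Bigr\rangle\,=\,\sum_{i=0}^n\gamma_i\,a_i\,b_{n-i},
\qquad\text{where }\gamma_i=\gamma_{n-i}>0 .
\end{equation}
The $L^2$ product has $\gamma_i=1$. The Bombieri--Weyl product has $\gamma_i=i!\,(n-i)!$, up to a common factor that we drop.

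We write $\ell_i=w+t_iz$, where $t_i=\infty$ stands for $\ell_i=z$. Sections of $\OO(\mu)$ are then polynomials in $t=(t_1,\ldots,t_d)$ of degree at most $\mu_i$ in $t_i$. The coordinates of $s$ are
\[
s_j\,=\,\langle f,\,f_-z^jw^{d-j}\rangle\qquad\text{for } j=0,\ldots,d .
\]
The coefficient of $z^i$ in $f$ or $f_-$ is homogeneous of degree $i$ in $t$. Hence $s_j$ is homogeneous of degree $n-j$. Any tuple $(s_0,\ldots,s_d)$ of sections of $\OO(\mu)$ that are homogeneous of these degrees will be called a {\em graded system}. The graded systems form a vector space. Inverting all coordinates gives an involution on it, namely $s_j^\dagger(t)=t^\mu s_{d-j}(1/t)$. This corresponds to swapping $z$ and $w$, so the system of an invariant inner product satisfies $s^\dagger=s$.

For a point $t\in X$ we set
\[
\alpha(t)=\sum_{t_i=\infty}\mu_i\qquad\text{and}\qquad\beta(t)=\sum_{t_i\neq0}\mu_i .
\]
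Here and below, $\infty$ counts as nonzero. A monomial $t^u$, viewed as a section of $\OO(\mu)$, is nonzero at $t$ exactly when $u_i=\mu_i$ for all $t_i=\infty$ and $u_i=0$ for all $t_i=0$. Its degree then lies between $\alpha(t)$ and $\beta(t)$. So every graded system vanishes on the two sets
\[
B_\infty=\{t:\alpha(t)>n\}\qquad\text{and}\qquad B_0=\{t:\beta(t)<n-d\}.
\]
They are closed and disjoint, and $t\mapsto1/t$ exchanges them.

\begin{definition}\label{def:regular}
A point $t\in X$ is {\em balanced} if $\alpha(t)\leq n<\beta(t)$. A balanced point with exactly $k$ nonzero coordinates is an {\em obstruction} for $s$ if $s_0,\ldots,s_{k-1}$ all vanish there. A graded system $s$ is {\em regular} if
\begin{enumerate}
\item[(a)] neither $s$ nor $s^\dagger$ has an obstruction, and
\item[(b)] the monomial $\prod_{i\in A}t_i^{\mu_i}$ occurs in $s_{n-\mu(A)}$ whenever $n-d\leq\mu(A)\leq n$.
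\end{enumerate}
\end{definition}

For an invariant inner product, the coefficient in (b) is one of the $\gamma_i$. Its system is thus regular as soon as it has no obstruction. Regularity plays the role of the nondegeneracy condition in Bernstein's Theorem \cite{Ber}. The following is the main result of this section.

\begin{theorem}\label{thm:count}
If a graded system is regular, then its base locus is $B_0\cup B_\infty$, and $D_S=|S|!\,N_S$ for all $S\subseteq[d]$. In particular, an invariant inner product with no obstruction has ED degree $E(\lambda)$.
\end{theorem}

We shall use the following normalization three times. Fix an absolute value on $\CC$, with $|\infty|=\infty$. Given a balanced point $t$, list its coordinates by decreasing absolute value, and stop when the weights $\mu_i$ listed so far first add up to more than $n$. The last coordinate listed is the {\em pivot}. It lies in $\CC^*$ because $t$ is balanced. After dividing all coordinates by the pivot, we have
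\begin{equation}\label{eq:normal}
\sum_{|t_i|>1}\mu_i\,\leq\,n\,<\,\sum_{|t_i|\geq1}\mu_i .
\end{equation}
By homogeneity, this rescaling takes obstructions to obstructions. For the usual absolute value, (\ref{eq:normal}) defines a compact set $\mathcal K\subset X$ that consists of balanced points. For a nonarchimedean absolute value, (\ref{eq:normal}) says that the reduction of $t$ to the residue field is balanced.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $t\notin B_0\cup B_\infty$. If $\beta(t)>n$ then $t$ is balanced, and if $\alpha(t)<n-d$ then $1/t$ is balanced. In both cases $s(t)\neq0$ by (a). Otherwise $n-d\leq\alpha(t)\leq n$. Exactly one monomial of degree $\alpha(t)$ is nonzero at $t$, so $s(t)\neq0$ by (b). This identifies the base locus.

Now let $k=|S|\geq1$. Fix general values of the $t_i$ with $i\notin S$ and a general map $\Lambda$. Then $g=\Lambda s$ is a section of $\OO(\mu)^{\oplus k}$ on $Y=(\PP^1)^S$. Its zero set is the disjoint union of $D_S$ simple points and the compact sets $B_0\cap Y$ and $B=B_\infty\cap Y$.

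Each compact open piece $C$ of the zero set has a {\em local Euler number} $e(g,C)$. This is the integral over $Y$ of the class in $H^{2k}(Y,Y\setminus C)$ obtained by pulling back the Thom class along $g$ near $C$. The local Euler numbers add up to the top Chern number, so
\begin{equation}\label{eq:sum}
k!\prod_{i\in S}\mu_i\,=\,D_S+e(g,B)+e(g,B_0\cap Y).
\end{equation}
We compute $e(g,B)$ in three steps.

\smallskip
{\bf Step 1: Deformation to a homogeneous section.} After row operations on $\Lambda$, we have $g_j=s_j+\sum_{i\geq k}\Lambda_{ji}s_i$ for $j=0,\ldots,k-1$. As a polynomial in the variables indexed by $S$, the entry $g_j$ has degree at most $n-j$. Hence
\[
g_j^\epsilon(t)\,=\,\epsilon^{\,n-j}g_j(t/\epsilon)
\]
is polynomial in $\epsilon$. We have $g^1=g$, and $g^0_j$ is obtained from $s_j$ by setting $t_i=0$ for all $i\notin S$. In the rest of this step, we regard points of $Y$ as points of $X$ by appending these zeros. Every section $g^\epsilon$ vanishes on $B$.

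We claim that $B$ has a neighborhood in which no $g^\epsilon$ with $0\leq\epsilon\leq1$ has any other zero. If not, there are zeros $t^{(\nu)}\notin B$ of sections $g^{\epsilon_\nu}$ that converge to a point of $B$. For large $\nu$ they are balanced. Their pivots $\rho_\nu$ tend to infinity, because coordinates of total weight more than $n$ do. The point $t^{(\nu)}/\rho_\nu$ lies in $\mathcal K$, and it is a zero of $g^{\epsilon_\nu/\rho_\nu}$. A subsequence converges to a balanced zero of $g^0$. This point has at most $k$ nonzero coordinates, and $s_0,\ldots,s_{k-1}$ vanish there. It is an obstruction, contrary to (a).

The claim and homotopy invariance imply $e(g,B)=e(g^0,B)$.

\smallskip
{\bf Step 2: Localization.} Let the unit circle act on $Y$ by scaling all coordinates. We lift the action to the $j$th summand $\OO(\mu)$ so that $g^0_j$ is an invariant section. The fixed points are indexed by subsets $A\subseteq S$, with $t_i=\infty$ for $i\in A$ and $t_i=0$ otherwise. At such a point the tangent weights multiply to $(-1)^{|A|}$. The local expression $g_j^0/\prod_{i\in A}t_i^{\mu_i}$ shows that the $j$th summand has weight $n-j-\mu(A)$.

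Since $g^0$ is invariant, the class defining $e(g^0,B)$ lifts to the equivariant cohomology of the pair $(Y,Y\setminus B)$. It restricts to the equivariant Euler class at the fixed points in $B$, and to zero at the others. The localization formula \cite{AB} gives
\[
e(g,B)\,=\sum_{\substack{A\subseteq S\\ \mu(A)>n}}(-1)^{|A|}\prod_{j=0}^{k-1}\bigl(n-j-\mu(A)\bigr)
\,=\,k!\sum_{\substack{A\subseteq S\\ \mu(A)>n}}(-1)^{|S\setminus A|}\binom{\mu(A)-n-1+k}{k}.
\]

\smallskip
{\bf Step 3: Counting.} Consider the vectors $u\in\ZZ_{\geq0}^S$ with $\sum u_i<\mu(S)-n$. The last binomial coefficient counts those with $u_i\geq\mu_i$ for all $i\in S\setminus A$, and there are none of these if $\mu(A)\leq n$. By inclusion-exclusion, $e(g,B)/k!$ counts those with $u_i<\mu_i$ for all $i$. Substituting $v_i=u_i-\lambda_i+1$, we find
\[
e(g,B)\,=\,k!\cdot\#\Bigl\{v\in\ZZ^S\,:\,|v_i|<\lambda_i,\ \ \sum_{i\in S}v_i<-\sum_{i\notin S}\lambda_i\Bigr\}.
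\]
The same argument for $s^\dagger$ gives the same value for $e(g,B_0\cap Y)$. The box $\{|v_i|<\lambda_i\}$ has $\prod_{i\in S}\mu_i$ lattice points, and it is symmetric under $v\mapsto-v$. So (\ref{eq:sum}) says that $D_S=k!\,N_S$.
\end{proof}

\begin{lemma}\label{lem:L2}
The system of the $L^2$ product is regular. The regular systems form a dense Zariski open subset of the space of graded systems.
\end{lemma}

\begin{proof}
Set $w=1$. For the $L^2$ product, $s_j(t)$ is the coefficient of $z^{n-j}$ in $P=ff_-=\prod_i\ell_i^{\mu_i}$. The lowest term of $P$ has degree $\alpha(t)$, and the highest has degree $\beta(t)$. If $t$ has $k$ nonzero coordinates, then $P$ has at most $k$ distinct roots. At an obstruction, the coefficients of $z^{n-k+1},\ldots,z^n$ would vanish, while $\alpha(t)\leq n<\beta(t)$. Lemma \ref{lem:gap} rules this out.

The pairs $(s,t)$ such that $t\in\mathcal K$ is an obstruction for $s$ form a closed set, since the number of nonzero coordinates can only drop in a limit. As $\mathcal K$ is compact, the set of systems that have an obstruction is closed in the Euclidean topology. It is constructible, and hence Zariski closed. Condition (b) is Zariski open as well.
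\end{proof}

\begin{corollary}\label{cor:bound}
Let $s$ be any graded system, let $|S|=k$, and fix any linear map $\Lambda:\CC^{d+1}\to\CC^k$ and any values $t_i\in\CC^*$ for $i\notin S$. Then $\Lambda s$ has at most $k!\,N_S$ simple zeros in $(\CC^*)^S$.
\end{corollary}

\begin{proof}
Simple zeros survive small perturbations. By Lemma \ref{lem:L2}, we may assume that $s$ is regular and that the other data are general. The torus $(\CC^*)^d$ is disjoint from $B_0\cup B_\infty$, so the bound follows from Theorem \ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The solutions counted by $D_S$ are simple and lie in the torus. So Corollary \ref{cor:bound} and Proposition \ref{prop:ED} give the upper bound. The statements on equality follow from Lemma \ref{lem:L2} and Theorem \ref{thm:count}.
\end{proof}

\section{The Special ED Degree}

The two products treated so far extract one coefficient from a product of polynomials, and this is why Lemma \ref{lem:gap} applied. The Bombieri--Weyl product takes that shape modulo a prime $p=n+1$. Indeed, Wilson's Theorem implies
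\begin{equation}\label{eq:wilson}
i!\,(p-1-i)!\,\equiv\,(-1)^{i+1}\pmod p\qquad\text{for } i=0,\ldots,p-1 .
\end{equation}

\begin{theorem}\label{thm:prime}
If $n+1$ is prime, then the Bombieri--Weyl product has no obstruction, for any partition $\lambda$ of $n$. Hence the special ED degree of $\Delta_\lambda$ equals $E(\lambda)$.
\end{theorem}

\begin{proof}
The prime $p=n+1$ is odd because $n\geq2$. Suppose that $t$ is an obstruction. Extend the $p$-adic absolute value to $\CC$, rescale $t$ so that (\ref{eq:normal}) holds, and reduce it to the residue field $K$. The $s_j$ have integer coefficients, the reduced point is balanced, and its number of nonzero coordinates has not increased. So we obtain an obstruction over $K$. We call it $t$ again, and we work over $K$ from now on.

Set $w=1$ and write $\tilde g(z)=g(-z)$. Let $k$ be the number of nonzero coordinates of $t$, and let $N$ be the degree of $f\in K[z]$. The polynomial $q$ has degree exactly $k$, and $\beta(t)=2N-k$. Since $t$ is balanced,
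\begin{equation}\label{eq:range}
0\,<\,2N-n\,\leq\,n\,<\,p .
\end{equation}
Put $W=f_-\tilde f_-$, and let $\varphi(v)$ be the coefficient of $z^n$ in $Wv$. By (\ref{eq:wilson}), $-s_j$ is the coefficient of $z^n$ in $\tilde ff_-z^j$. Our hypothesis thus reads
\begin{equation}\label{eq:hyp}
\varphi(\tilde q\,z^j)=0\qquad\text{for } j=0,\ldots,k-1 .
\end{equation}

We first show that (\ref{eq:hyp}) also holds for $j=k$. This comes from the fact that a form is orthogonal to its infinitesimal rotation, which is also the starting point of \cite{OT}. Write $f=\sum a_iz^i$. The coefficient of $z^n$ in $\tilde f\cdot(2zf'-nf)$ is $\sum_i(-1)^i(n-2i)a_ia_{n-i}$. Since $n$ is even, the terms for $i$ and $n-i$ cancel, and this sum is zero. Now $2zf'-nf=f_-v$ for a polynomial $v$ of degree at most $k$, so $\varphi(\tilde qv)=0$. The coefficient of $z^k$ in $v$ is $2N-n$ times the leading coefficient of $q$. It is nonzero by (\ref{eq:range}). Hence $\varphi(\tilde qz^k)=0$.

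The polynomial $W$ is even and $n$ is even, so $\varphi(\tilde v)=\varphi(v)$ for all $v$. Therefore $\varphi$ kills both $\tilde qv$ and $qv$ whenever $\deg v\leq k$. Let $u=\gcd(q,\tilde q)$ have degree $e$. By Lemma \ref{lem:gcd}, applied to the homogenizations of $q$ and $\tilde q$, we have $\varphi(uv)=0$ whenever $\deg v\leq2k-e$. Equivalently, the coefficient of $z^i$ in $P=uW$ vanishes for all $i$ in the interval
\[
n-2k+e\,\leq\,i\,\leq\,n .
\]
There are nonzero coefficients on both sides of this interval. Indeed, $P$ divides $qW=f\tilde f_-$, whose order at $z=0$ is $\alpha(t)\leq n$. Also, $\deg P=2N-2k+e>n-2k+e$.

Every root of $P$ is a root of the least common multiple of $q$ and $\tilde q$, so there are at most $2k-e$ distinct roots. Let $c$ be a nonzero root. Since $P$ divides $f\tilde f_-$, its multiplicity is at most the sum of the multiplicities of $c$ and $-c$ in $f$. As $c\neq-c$, that sum is at most $n<p$. We have reached a contradiction to Lemma \ref{lem:gap}.
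\end{proof}

For two parts, no arithmetic hypothesis is needed.

\begin{proposition}\label{prop:two}
For all $\lambda=(a,b)$, the special ED degree of $\Delta_\lambda$ equals $E(\lambda)$.
\end{proposition}

\begin{proof}
Suppose that $t$ is an obstruction. Being balanced, it has a coordinate in $\CC^*$. Every monomial section of degree $n$ occurs in $s_0$ with a positive coefficient. If only one coordinate were in $\CC^*$, then exactly one of these monomials would be nonzero at $t$, and $s_0(t)\neq0$. So $t\in(\CC^*)^2$, and $s_0(t)=s_1(t)=0$.

The polynomial $F=\langle f,f\rangle=s_0+(t_1+t_2)s_1+t_1t_2s_2$ is homogeneous of degree $n$. Its partial derivatives are $2a(s_1+t_2s_2)$ and $2b(s_1+t_1s_2)$. Euler's relation forces $s_2(t)=0$. Hence $t$ is a singular zero of $F$. On the other hand, the Bombieri--Weyl product of two products of linear forms is proportional to the permanent of their Gram matrix. Up to a nonzero constant, this gives
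\[
F\,=\,t_1^at_2^b\,\sum_j\binom aj\binom bj\xi^j\,=\,t_1^at_2^b\cdot{}_2F_1(-a,-b;1;\xi),
\qquad\text{where }\ \xi=\frac{(t_1+t_2)^2}{4t_1t_2}.
\]
The polynomial ${}_2F_1$ is nonzero at $\xi=0$ and $\xi=1$. So its roots are simple, by the hypergeometric differential equation. The function $\xi$ on $(\CC^*)^2$ has only the critical values $0$ and $1$. Thus $F$ has no singular zero in $(\CC^*)^2$, and Theorem \ref{thm:count} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We now show that the bound $E(\lambda)$ is not always attained by the Bombieri--Weyl product.

\begin{theorem}\label{thm:tetra}
Let $\lambda=(a,a,a,a)$ with $a\equiv2\pmod3$. Then the special ED degree of $\Delta_\lambda$ is strictly less than $E(\lambda)$.
\end{theorem}

\begin{proof}
The roots of $q=z^4+2\sqrt{-3}\,z^2w^2+w^4$ are the vertices of a regular tetrahedron. We use two facts from \cite{Kle}. The binary tetrahedral group $T\subset{\rm SL}_2(\CC)$ acts on $q$ by a character of order $3$, and its ring of invariants is generated in degrees $6$, $8$ and $12$.

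Inserting the signs $(-1)^i$ into (\ref{eq:inv}), with $\gamma_i=i!\,(n-i)!$, gives the ${\rm SL}_2$-invariant pairing on $V_n$. The form $q^a$ is even in $z$, so these signs do not affect the functional $s:v\mapsto\langle q^a,q^{a-1}v\rangle$. Since $3$ divides $2a-1$, this functional is a $T$-invariant element of $V_4^*\simeq V_4$. It is therefore zero. So $q$ gives a base point in the torus, and by homogeneity we get a curve of base points $\{(\theta_1t_4,\theta_2t_4,\theta_3t_4,t_4):t_4\in\CC^*\}$.

Let $S=\{1,2,3\}$, fix general $t_4$ and $\Lambda$, and let $t^0\in(\CC^*)^S$ be the corresponding point of that curve. Define a graded system $s'$ by $s'_0=s'_4=0$ and $s'_j=(t_j-\theta_jt_4)M_j$ for $j\in S$. Here $M_j$ is a monomial of degree $4a-j-1$ with all exponents at most $2a-2$, which exists because $a\geq2$. The point $t^0$ is a simple zero of $\Lambda s'$. It is thus a zero of $\Lambda(s+\epsilon s')$, and the Jacobian determinant there is a nonzero polynomial in $\epsilon$. For small $\epsilon\neq0$, this zero is simple. The $D_S$ simple zeros of $\Lambda s$ that are not base points also survive. Corollary \ref{cor:bound} yields $D_S+1\leq3!\,N_S$. Since $c_S>0$, the assertion follows from Proposition \ref{prop:ED}.
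\end{proof}

\section{Low Rank Approximation}

Let $\lambda=(2^r,1^{n-2r})$ with $1\leq r\leq n/2$. A general tangent space of $\Delta_\lambda$ consists of the forms that vanish at $r$ given points. Its orthogonal complement is spanned by the reproducing kernels of the inner product at those points. The dual variety is thus the closure of the set of linear combinations of $r$ kernels. For our three products the kernels are geometric sequences, shifted Dirichlet kernels $\sin((n+1)(\theta-\theta_0))/\sin(\theta-\theta_0)$, and $n$th powers of linear forms. Dual varieties have equal ED degrees \cite[Theorem 5.2]{DHOST}, and we obtain:

\begin{corollary}\label{cor:rank}
If $n+1$ is prime, then a general binary symmetric tensor of order $n$ has exactly
\begin{equation}\label{eq:rank}
\sum_{k=0}^r\binom{n-2r+k}{k}\cdot\#\bigl\{v\in\{-1,0,1\}^k\,:\,|v_1+\cdots+v_k|\leq2(r-k)\bigr\}
\end{equation}
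complex critical rank $r$ approximations in the Frobenius norm. For every $n$, their number is at most (\ref{eq:rank}) and has the same parity.

For every $n$, the least squares fit by $r$ shifted Dirichlet kernels has ED degree (\ref{eq:rank}), and the least squares fit of $n+1$ numbers by $r$ geometric sequences has ED degree $\sum_{k=0}^r\binom{n-2r+k}{k}3^k$.
\end{corollary}

\begin{proof}
We have $c_S=0$ unless $S$ selects all parts equal to $1$. The weights $c_S$ of the subsets that also select exactly $k$ parts equal to $2$ add up to $\binom{n-2r+k}{k}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Since $11$ and $13$ are prime, the numbers of critical rank $r$ approximations of binary forms of degree $10$ and $12$ are as follows:
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
r&1&2&3&4&5&6\\ \hline
n=10&10&106&396&599&162&\\
n=12&12&163&862&2356&2470&463\\ \hline
\end{array}
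\]
For $n=8$ and $r=4$, formula (\ref{eq:rank}) gives $1+3+9+25+19=57$, whereas the value computed in \cite[\S 4]{OSS} is $53$. This is the first instance of Theorem \ref{thm:tetra}.
\hfill$\diamondsuit$
\end{example}

\begin{example}
Four secant hypersurfaces in $\PP^{12}$ are singled out in \cite[\S 3]{LS}. They are dual to $\Delta_\lambda$ for the partitions below, and Theorem \ref{thm:main} gives their ED degrees:
\[
\begin{array}{|c||c|c|c|c|}
\hline
\lambda&(6,6)&(4,4,4)&(3,3,3,3)&(2,2,2,2,2,2)\\ \hline
\text{special}&91&256&451&463\\
\text{generic}&201&580&1031&1093\\ \hline
\end{array}
\]
\hfill$\diamondsuit$
\end{example}

For $n=2r$, the last summand in (\ref{eq:rank}) is the central trinomial coefficient, which is at least $3^r/(2r+1)$. So, when $2r+1$ is prime, the Frobenius ED degree of the Hankel determinant is within a factor $O(r)$ of its generic ED degree $(3^{r+1}-1)/2$. By contrast, the Eckart--Young Theorem gives only $r+1$ critical points for the determinant of an unstructured matrix of the same size.

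One problem remains open: list the partitions $\lambda$, with $n+1$ composite, for which the Bombieri--Weyl product has an obstruction. By Theorem \ref{thm:count}, the special ED degree of every other partition is $E(\lambda)$.

\end{document}
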